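\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Nf}{N_{\!f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ls}{l\!\!\!/}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\begin{document}
\title{The $\beta$-function of quantum electrodynamics at $O(1/\Nf^2)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We compute the critical exponent $\beta'(g_c)$ of quantum electrodynamics with $\Nf$ flavours at $O(1/\Nf^2)$, in closed form for generic dimension and with the light-by-light graphs included. This fixes the coefficient of $\Nf^{L-2}$ in the $L$-loop $\overline{\rm MS}$ $\beta$-function for every $L$. The result reproduces the known terms from three to six loops, and we give the seven loop term explicitly. The $O(1/\Nf^2)$ part of the $\beta$-function has radius of convergence $\Nf\alpha/\pi=3/2$, one fifth of that at the previous order.

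\section{Introduction.}

The $\beta$-function of quantum electrodynamics (QED) has just been calculated at six loops \cite{six}, following the four and five loop results of \cite{four,five}. Each such calculation adds one order in the coupling. The large $\Nf$ expansion supplies information of a different kind, since each of its terms fixes one power of $\Nf$ at every loop order.

The $O(1/\Nf)$ term was found by summing bubble chains in \cite{PP}. Gracey \cite{G} obtained it as the exponent $\lambda=-\half\beta'(g_c)$ of the $d$-dimensional critical point, using the self consistency method of \cite{VPH}, and set out a programme for the next order. The electron and mass exponents are known at $O(1/\Nf^2)$ \cite{G2}, as is the analogue of $\lambda$ in $\phi^4$ theory \cite{BGK}. For the QED $\beta$-function, as far as we know, only part of this order has been studied beyond the known loops: Dondi, Dunne, Reichert and Sannino \cite{DDRS} analysed the perturbative series of the nested graphs. Accordingly the six loop $\beta$-function was compared in \cite{six} with an all orders result only for its highest power of $\Nf$.

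Here we compute the complete $O(1/\Nf^2)$ term of $\lambda$. It is given in (\ref{main})--(\ref{YII}). Two observations make the calculation possible by hand. First, the three and four loop graphs are needed only through the residue of one pole, and this is the $F^2$ term of the photon self energy in a constant field. Second, the light-by-light contribution to that term is an integral over the angles of a triangle with a very simple weight, which can be reduced by integration by parts. No coefficient of the perturbative $\beta$-function is used as input, so all the known ones serve as checks.

Sect.~2 fixes the notation and sect.~3 derives the equation for $\lambda$. The graphs with one electron loop are computed in sect.~4 and the light-by-light graphs in sect.~5. The result is assembled and tested in sect.~6. An appendix contains the reduction of the angular integral and the basic integrals.

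\section{Preliminaries.}

We use the Euclidean lagrangian
\begin{equation}
L=\bar\psi^i\gamma_\sigma(\partial_\sigma-iA_\sigma)\psi^i+\frac{1}{4e^2}F_{\rho\sigma}F_{\rho\sigma},\qquad 1\le i\le\Nf ,
\end{equation}
in $d=2\mu=4-2\epsilon$ dimensions, with $\tr1=4$ and $N=4\Nf$. Throughout we abbreviate
\begin{equation}
m=\mu-1,\qquad n=\mu-2,\qquad r=\mu-3,\qquad \nu=2\mu-3 .
\end{equation}
The dimension is generic, and results are continued analytically in it. With the measure $d^dl/\pi^\mu$, the one loop integral with exponents $a,b$ is $G(a,b)=A(a)A(b)A(d-a-b)$, where $A(a)=\Gamma(\mu-a)/\Gamma(a)$. We set $G_a=G(1,a)$, $G=G_1$, and
\begin{align}
\Psi&=\psi(2\mu-3)+\psi(3-\mu)-\psi(\mu-1)-\psi(1),&
\Theta&=\psi'(\mu-1)-\psi'(1),\nonumber\\
\Phi&=\psi'(2\mu-3)-\psi'(3-\mu)-\psi'(\mu-1)+\psi'(1),&
\kappa&=\frac{1}{4n^2}\left[1-\frac{\Gamma(3-\mu)\Gamma^3(\mu-1)}{\Gamma(2\mu-3)}\right].
\end{align}

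Near the critical point the transverse photon propagator has the scaling form \cite{G}
\begin{equation}
D(p)\sim\frac{(4\pi)^\mu\Gamma(\mu)\,u}{(p^2)^{m}}\left[1+\frac{B'}{(p^2)^{\lambda}}\right],\qquad
\lambda=n-\frac{\gamma}{2}=n+\frac{\lambda_1}{\Nf}+\frac{\lambda_2}{\Nf^2}+\dots
\label{ansatz}
\end{equation}
Here $u=O(1/N)$, and $\gamma=O(1/N)$ is the anomalous dimension of $F^2$. The $B'$ term is a line of exponent $\nu-\gamma/2$, which we call the shifted line. Unlike \cite{G}, we integrate out the electrons. Every vertex is then a gauge invariant closed loop, and longitudinal parts of propagators drop out.

We also need the electron propagator in a constant field $F$. Since $[P_\rho,P_\sigma]=iF_{\rho\sigma}$, functions of the covariant momentum multiply with the star product $\exp(\frac i2\overleftarrow\partial F\overrightarrow\partial)$. At second order we average over orientations,
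\begin{equation}
F_{\rho\sigma}F_{\alpha\beta}\to f\,(\delta_{\rho\alpha}\delta_{\sigma\beta}-\delta_{\rho\beta}\delta_{\sigma\alpha}),\qquad f=\frac{F^2}{d(d-1)} .
\end{equation}
Solving $\ls\star S=1$ gives
\begin{equation}
S(l)=\frac{\ls}{l^2}+S_1(l)+\dots,\qquad S_1(l)=-\frac{i}{2}\,\frac{l_\rho F_{\alpha\beta}\gamma_{\rho\alpha\beta}}{(l^2)^2},
\label{prop}
\end{equation}
where $\gamma_{\rho\alpha\beta}$ is the antisymmetrized product. The average of the next term is proportional to $\ls\gamma_{\rho\sigma}\partial_\sigma(l_\rho/l^4)$, which vanishes.

\section{Consistency equation at $O(1/\Nf^2)$.}

Let $\Pi$ be the trace of the photon self energy, built from graphs whose photon lines carry no self energy insertions. At $p^2=1$ and $B'=0$ we write it as
\begin{equation}
\Pi=\frac{N}{(4\pi)^\mu}\Big[mG+u\Gamma(\mu)\Pi_2(m)+\dots
+2mnr\nu(d-1)Gf\,\big(1+u\,(w_{\rm I}+w_{\rm II})+\dots\big)\Big].
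\label{Pi}
\end{equation}
The two one loop terms follow from (\ref{prop}). The function $\Pi_2(a)$ is the sum of the two loop graphs at $F=0$ with a photon of exponent $a$, and $w_{\rm I}$ comes from the same graphs at order $F^2$. The term $w_{\rm II}$ comes from two electron loops joined by two photons, each loop carrying one external photon and one power of $F$.

At $F=0$ the critical Dyson equation is $D^{-1}=\Pi/(d-1)$. Its leading part gives
\begin{equation}
u=\frac{\rho}{N}\Big[1+\frac{\rho}{N}u_1+\dots\Big],\qquad
\rho=\frac{d-1}{mG\Gamma(\mu)}=\frac{\Gamma(2\mu)}{2\Gamma^3(\mu)\Gamma(2-\mu)},\qquad
u_1=-\frac{\Gamma(\mu)\Pi_2(m)}{mG}.
\end{equation}
The part linear in $B'$ reads $1=k(\gamma)$, where $k$ is $-D/(d-1)$ times the sum of the graphs of $\Pi$ with one line shifted. Formally $k=O(1/N)$, so the equation can only be satisfied near a pole of $k$.

A pole at $\gamma=0$ arises when a subgraph containing the shifted line carries large momentum and shrinks to a gauge invariant scalar of dimension four. For generic $d$ the only such operator is $F^2$, because each electron pair contributes $d-1$ to the dimension. The subgraph thus has just two photon legs. Self energy insertions are excluded, so it is the whole graph and the pole is simple. The electron self energy and vertex divergences due to unshifted photons cancel by the Ward identity.

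The residue can be read from (\ref{Pi}). Closing $\Pi$ with the shifted line $\delta D$ adds $\half\int d^dk\,\delta D\,\Pi/(2\pi)^d$ to the effective lagrangian. In the $F^2$ term the radial integral is $\int^\infty dk^2(k^2)^{\gamma/2-1}$, with pole $-2/\gamma$, and a term $F^2/4$ corresponds to a self energy $p^2$. Hence
\begin{equation}
k(\gamma)=\Big(\frac{Nu}{\rho}\Big)^2\frac{\gamma_1}{N\gamma}\big[1+u(w_{\rm I}+w_{\rm II})\big]-uk_0+O(1/N^2),\qquad
\gamma_1=\frac{4\rho(d-1)nr\nu}{\mu},
\label{kernel}
\end{equation}
for $\gamma=O(1/N)$. Only the two loop graphs contribute to the finite part $k_0$, which is defined by
\begin{equation}
\frac{\Gamma(\mu)}{mG}\,\Pi_2(\nu-\gamma/2)=-\frac{\gamma_1}{\rho\gamma}+k_0+O(\gamma).
\end{equation}
Solving $k(\gamma)=1$ gives
\begin{equation}
\gamma=\frac{\gamma_1}{N}\Big[1+\frac{\rho}{N}\,\big(2u_1-k_0+w_{\rm I}+w_{\rm II}\big)+O(1/N^2)\Big].
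\label{master}
\end{equation}
The first term is the result of \cite{G}, namely $\lambda_1=-\nu r\eta_1$ with $\eta_1=(d-1)n\rho/(2\mu)$. It remains to compute the four quantities in the correction.

\section{Computation of the graphs with one electron loop.}

The crossed graph has electron momenta $l_1=l$, $l_2=l+k$, $l_3=l+k+p$ and $l_4=l+p$. Let $[n_1n_2n_3n_4]$ be the scalar integral with these exponents and with $(k^2)^{-a}$, and define $b$ by $a+b+\sum n_i=3\mu$. Closing the graph with $(p^2)^{-b}$ gives a logarithmic vacuum graph, which may be cut on either photon. The integrals are therefore symmetric under exchange of the photons \cite{CT}.

We have $[n_1n_2n_30]=G(n_1,a)G(n_3,b)$. A traceless numerator of rank $j$ in $k$ multiplies $G_a$ by $(\mu-a)_j/(d-1-a)_j$. With $J(a)=[1111]$, the triangle rule \cite{CT} applied to the two photons gives
\begin{equation}
[2111]=(n-a)J(a+1)+G_{a+1}G(2,b)=(n-b)J(a)+G(2,a)G_{b+1}.
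\label{rec}
\end{equation}
This is also a recursion for $J$. The one value we need is known \cite{VPH,KT}:
\begin{equation}
J(\nu)=J(m)=3mG\,\Theta/\Gamma(\mu).
\end{equation}

If the $\Gamma_i$ are odd products of distinct $\gamma$-matrices and $n_{ij}$ is the rank of $\Gamma_i\Gamma_j$, then
\begin{equation}
\tr(\gamma_\rho\Gamma_1\gamma_\sigma\Gamma_2\gamma_\rho\Gamma_3\gamma_\sigma\Gamma_4)
=[2(d-2n_{13})-(d-2n_{12})(d-2n_{23})]\tr(\Gamma_1\Gamma_2\Gamma_3\Gamma_4).
\label{trace}
\end{equation}
Put $E_1=(l_1l_2)(l_3l_4)$, $E_2=(l_1l_4)(l_2l_3)$ and $E_3=(l_1l_3)(l_2l_4)$. At $F=0$ the trace is $(d-2)U_0\tr1$, with $U_0=(4-d)(E_1+E_2)+(d-8)E_3$.

Let $b=3\mu-2-a$ and $\bar a=d-1-a$. Adding the electron self energy graphs, which give the last term below, we find
\begin{align}
\Pi_2(a)={}&-2m\big[J(a)+(2-n)J(a-1)+J(a-2)+2nG_aG_b-4G_{a-1}G_b-4G_aG_{b-1}\big]
+\frac{8m^4G_aG_b}{\bar a(\mu-\bar a)}\nonumber\\
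={}&-2m\left[\frac{\mu m-n\bar a(\mu-\bar a)}{\bar a(\bar a-1)}J(a)
+\Big(\frac{4m}{\bar a-1}+\frac{4m^2}{\bar a^2}-\frac{2m(3n+2)}{\bar a}-2n\Big)G_aG_b\right].
\end{align}
This function was first studied for general $a$ by Broadhurst \cite{B}. Its pole at $a=\nu$ confirms (\ref{kernel}). Expanding at $a=m$ and at $a=\nu$ gives
\begin{align}
u_1&=6m\Theta-\frac6m+\frac{4m(d-1)}{\mu^2},\label{u1}\\
k_0&=3m(n^2-3n-2)\Theta+\frac{n\nu}{\mu}\Big[m(n-8)-2r(d-1)\Big(\Psi-1-\frac1m-\frac1\mu\Big)\Big].
\label{k0}
\end{align}
The first agrees with the correction to the current two point function in \cite{GTK}.

At order $F^2$ we have $a+b=3\mu-4$. Write $a=m+x$ and $b=m+y$, so that $x+y=n$ and $x$ acts as a regulator. Set $\sigma=xy$, $J=J(a)$ and $\cG=G_aG_b$. We denote the $F^2$ term which accompanies $\Pi_2$ by $-mfW$.

In the crossed graph the star products combine under the integral into $\exp(\frac i2\partial_kF\partial_p)$, which we move by parts onto the photon lines. There are three contributions to $W$. Each is the integral of one of the following, divided by $l_1^2l_2^2l_3^2l_4^2(k^2)^a$:
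\begin{equation}
\sum_{i<j}\frac{U_{ij}}{l_i^2l_j^2},\qquad -8nr\,ab\,\sin^2\!\phi,\qquad
\frac{4ab}{k^2p^2}\big[(a+1)(b+1)\sin^2\!\phi-m(d-1)\big]U_0 .
\label{three}
\end{equation}
Here $\phi$ is the angle between $k$ and $p$, and the three terms contain two, one and no factors of $S_1$. In the second we used $2l_\perp^2\sum_il_i^{-2}\to d-2$, which is integration by parts in the directions normal to $k$ and $p$. From (\ref{trace}),
\begin{gather}
U_{12}=a_1E_1+a_2E_2-a_3E_3,\qquad U_{13}=a_3(E_1+E_2)-a_4E_3,\nonumber\\
a_1=(d-2)(d^2-9d+16),\qquad a_2=(d-3)(d^2-10d+32),\\
a_3=(d-3)(d-4)(d-10),\qquad a_4=d^3-23d^2+138d-224,\nonumber
\end{gather}
and the other $U_{ij}$ follow by symmetry. The triangle rule gives
\begin{equation}
k^2p^2[2211]=x(y+1)\Big(J-\frac{2r}{n}\cG\Big),\qquad
k^2p^2[2121]=(\sigma-n)J+\frac{\sigma(\sigma+m)}{n^2}\cG,
\end{equation}
where $k^2p^2$ is understood as a numerator. Other numerators are reached by $x\to x\pm1$ and (\ref{rec}).

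Let $I_1,I_2,I_3$ be the integrals of $4E_j/(l_1^2l_2^2)$, each added to its image under exchange of the photons. Let $I_4,I_5$ be those of $4(E_1+E_2)/(l_1^2l_3^2)$ and $4E_3/(l_1^2l_3^2)$. With $\Omega=\mu\sigma(nJ+2\mu\cG)/(\sigma+m)$,
\begin{align}
I_1&=2n^2J+4n\cG-2\sigma(J-2\cG)-\Omega,\nonumber\\
I_2&=(m^2+1)J-2\sigma(J-2\cG)+\frac{2\cG}{\mu}\Big[n-\frac{m(n+3)(n+4)\sigma}{\sigma+d}\Big],\nonumber\\
I_3&=I_1+I_2+2(2\sigma+n)(J-2\cG),\\
I_4&=(\mu-2\sigma)J-4\sigma\cG+\Omega,\qquad I_5=I_4+2(\sigma-m)J .\nonumber
\end{align}
The three terms of (\ref{three}) then give
\begin{align}
W_1&=\half(a_1I_1+a_2I_2-a_3I_3+a_3I_4-a_4I_5),\qquad W_2=-8nr(abJ-2\sigma\cG),\nonumber\\
W_3&=-4ab(2m-n\sigma)J+8\sigma\cG\Big[m\mu(1-2n)-n\sigma+\frac{m^2(d-1)(n+4)}{\sigma+d}\Big].
\end{align}

For the remaining graphs we compute the one loop electron self energy $\Sigma$ from (\ref{prop}) and solve $\ls\star\delta S\star\ls=\Sigma$ order by order. The result is
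\begin{equation}
(l^2)^x\,\delta S=\chi_0\frac{\ls}{l^2}+(\chi_0+\chi_1)S_1+f(d-1)(m\chi_1-\sigma\chi_0)\frac{\ls}{(l^2)^3},
\end{equation}
with $\chi_0=-2m^2G_a/(y+2)$ and $\chi_1=-2rxG_a$. Closing the loop gives
\begin{equation}
W_4=-8(d-1)\cG\Big[r^2\sigma+m^2\,\frac{2r(\sigma+n)-m\sigma}{\sigma+d}\Big].
\end{equation}
The sum of the four terms is
\begin{align}
W={}&8J\Big[n(2n^3+1)+\sigma\Big(\frac{n\sigma}{2}-2n^3+3n^2+2n-1-\frac{mn\mu}{\sigma+m}\Big)\Big]\nonumber\\
&+8\sigma\cG\Big[5+5n-8n^2-n\sigma-\frac{2m\mu^2}{\sigma+m}+\frac{15m^2}{\sigma+d}\Big].
\end{align}
The function $\cG$ has a pole at $x=0$, but it occurs only as $\sigma\cG\to-n\nu G/\Gamma(\mu)$, as the Ward identity requires. Letting $x\to0$ and comparing with (\ref{Pi}),
\begin{equation}
w_{\rm I}=\frac{1}{r(d-1)}\Big[\frac{30m^2}{\mu}-40n^2-12n-12-\frac{12m(2n^3+1)}{\nu}\Theta\Big].
\label{wI}
\end{equation}

\section{Computation of the light-by-light graphs.}

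Let $iN{\cal V}/(4\pi)^\mu$ be the one loop three photon vertex at first order in $F$, with momenta $k_i$ and transverse polarizations $\varepsilon_i$. The contribution to the self energy is
\begin{equation}
\Pi(k_3)=-\frac{N^2}{2(4\pi)^{d}}\int\!\frac{d^dk_1}{(2\pi)^d}\,D(k_1)D(k_2)\sum_{\rm pol}{\cal V}^2 .
\label{lbl}
\end{equation}
The $k_i$ form a triangle with opposite angles $\theta_i$. We use scale invariance to set $\Delta\equiv k_1\times k_2=1$. With $(ijk)$ cyclic and $c_i=\cot\theta_i$, we then have
\begin{equation}
k_j\cdot k_k=-c_i,\quad s_i\equiv k_i^2=c_j+c_k,\quad \sum c_jc_k=1,\quad v_i\equiv s_ic_i,\quad P\equiv s_1s_2s_3=s_i(1+c_i^2).
\end{equation}

We compute $\cal V$ from the squared Dirac operator \cite{Mo}; related parametric forms of the four photon amplitude are given in \cite{ALLS}. Introduce Feynman parameters $x_i$ and put
\begin{equation}
{\cal M}=\sum x_jx_ks_i,\qquad [j]=\Gamma(j-m)\,{\cal M}^{m-j}.
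\end{equation}
Exponentiating the propagators and the vector vertices makes the loop integral Gaussian. The field enters through the spin term and through the star product, which is a phase evaluated at the centre of the Gaussian. Define $F_i=k_i\wedge\varepsilon_i$, $F_{jk}=\half\tr F_jF_k$, $e_i=2x_i\,\varepsilon_i\cdot k_j$ and $q_i=(1-2x_jx_k)k_i+2x_i(x_kk_j+x_jk_k)$. Then
\begin{align}
{\cal V}=\int\!dx\,\Big\{&2x_1x_2x_3\,(k_1Fk_2)\Big([4]\big(e_1e_2e_3+\tr F_1F_2F_3+\textstyle\sum e_iF_{jk}\big)+2[3]\sum e_i\,\varepsilon_j\!\cdot\!\varepsilon_k\Big)\nonumber\\
&+\sum(q_iF\varepsilon_i)\Big([3](e_je_k+F_{jk})+[2]\big(2-\delta(x_i)\big)\varepsilon_j\!\cdot\!\varepsilon_k\Big)\nonumber\\
&+\sum(1-2x_i)\Big(2[2]\,e_i\,(\varepsilon_jF\varepsilon_k)-[3]\,e_i\tr FF_jF_k+[3]\tr FF_jF_iF_k\Big)\Big\}.
\label{V}
\end{align}
The sums are cyclic and the traces are over Lorentz indices. The factor $\delta(x_i)$, taken with full weight, is the seagull graph.

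All the integrals in (\ref{V}) are reduced by ${\cal M}[j+1]=(j-m)[j]$ and by Stokes' theorem on the simplex,
\begin{equation}
\int(x_i-\half v_i)\,\varphi\,[j+1]=-\half\sum_lk_i\!\cdot\!k_l\int\Big(\frac{\partial\varphi}{\partial x_l}+\delta(x_l)\varphi\Big)[j].
\label{stokes}
\end{equation}
We measure them in units of $\nu GP^n$. The bubble $\int\delta(x_i)[1]$ is then $b_i/\nu$, and the scalar triangle has Davydychev's angular form \cite{D}:
\begin{equation}
b_i=\sin^{2n}\theta_i,\qquad H\equiv\int[2]=\sum h(\theta_i)-h(\pi),\qquad h(\theta)=\int_0^\theta\sin^{2n}\theta'\,d\theta' .
\end{equation}
Put $z_i=\int x_i[2]$. A basis with no spurious singularity for degenerate triangles is
\begin{equation}
X=\frac1m\int x_1x_2x_3[3],\qquad t_i=\frac{s_i}{\nu}\int x_jx_k[3]=z_i-\frac n\nu H .
\end{equation}
In particular (\ref{stokes}) gives
\begin{gather}
4\!\int\! x_jx_k[2]=H-2z_i-2c_iX,\qquad n\!\int[1]=X-\half\sum c_iz_i,\nonumber\\
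4\!\int\! x_1x_2x_3^2[3]=\big((2m+3)v_3-2\big)X+s_3z_3-c_2z_1-c_1z_2,\label{ids}\\
nb_3/\nu=2mX-\nu c_3t_3-c_1z_1-c_2z_2 .\nonumber
\end{gather}

From now on $c,s,v,t$ stand for $c_3,s_3,v_3,t_3$, and we write $\delta=c_1-c_2$, $t_\pm=t_1\pm t_2$ and $\zeta=-t-nt_+$. Cyclic sums act on these symbols too. Each photon is polarized either in the plane of the triangle (L) or in one of the $2m$ normal directions (T). Per unit component of $F$, and up to signs, (\ref{V}) reduces to
\begin{center}
\begin{tabular}{llll}
indices of $F$ & photons $1,2,3$ & ${\cal V}/2$ & multiplicity\\ \hline
both in the plane & LLL & $4\mu m\sqrt P\,X$ & $1$\\
both in the plane & TTL & $R_1/\sqrt s$ & $2m$\\
both normal & TTL & $2(\nu t-sX)/\sqrt s$ & $2m\nu$\\
mixed & LLT & $R_2/\sqrt P$ and $R_3/\sqrt P$ & $2m$
\end{tabular}
\end{center}
and their cyclic images. The remaining case, mixed $F$ with TTT, is ${\cal V}/2=\sum\varepsilon_1\!\cdot\!\varepsilon_2\,(UF\varepsilon_3)$. With $\tilde k_i$ the rotation of $k_i$ by $\pi/2$ in the plane,
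\begin{align}
R_1&=2(2m^2-\mu v)X+s\zeta-m\delta t_-,\nonumber\\
R_2&=cR_1-2(s+2mnc)X-2\zeta,\qquad R_3=2mc\delta X-\delta\zeta+m(s+2c)t_-,\label{amps}\\
U&=-\frac{(v+2n)Xk_3+(\delta X+t_-)\tilde k_3}{s}-\nu t_1\Big(k_2+\frac{\tilde k_1}{s_1}\Big)-\nu t_2\Big(k_1-\frac{\tilde k_2}{s_2}\Big).\nonumber
\end{align}
As a check, at $d=8$ the pole parts are proportional to $X=\frac13$, $t_i=s_i$. All five cases then reproduce the Euler--Heisenberg structure $14\tr F^4-5(\tr F^2)^2$ with a common normalization.

Averaging over $F$ gives $\sum_{\rm pol}{\cal V}^2=8mf\cS$, where
\begin{equation}
\cS=8\mu^2mPX^2+\sum\Big[\frac{R_1^2+4\nu(\nu t-sX)^2}{s}+\frac{R_2^2+R_3^2}{P}+\nu U^2\Big]+\Big(\sum U\Big)^2 .
\label{S}
\end{equation}
We now use the angles as integration variables. The non-integer powers of $\sin\theta_1$ and $\sin\theta_2$ cancel between the measure, the propagators and the unit $P^n$. At $k_3^2=1$ we are left with
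\begin{equation}
\int\!\frac{d^dk_1}{\pi^\mu}\frac{\cS}{(k_1^2k_2^2)^m}=\frac{4\nu G^2}{\Gamma(m)}\la\cS\ra,\qquad
\la\varphi\ra\equiv\frac{1}{h(\pi)}\int_{\theta_1+\theta_2<\pi}\!d\theta_1d\theta_2\,\frac{\varphi}{b_3},
\label{avg}
\end{equation}
where the unit and the powers of $\Delta$ are restored on the left. Comparing (\ref{lbl}) with (\ref{Pi}),
\begin{equation}
w_{\rm II}=-\frac{8\la\cS\ra}{nr}.
\label{wII}
\end{equation}

The appendix reduces $\la\cS\ra$ to $\kappa$ and the three integrals
\begin{equation}
M_1=\la sH^2\ra=\frac{8\kappa-\Psi^2-\Phi}{4n},\qquad M_2=\la b_1H\ra=\kappa+\frac{\Psi}{4n},\qquad M_3=\la b_3H\ra=\frac34\Theta .
\label{masters}
\end{equation}
The outcome is
\begin{equation}
\nu\la\cS\ra=-\frac{n\nu^2(7n-4)}{r}M_1-\frac{Q_1}{mr^2}M_2-\frac{\nu Q_2}{r}M_3+\frac{n^2Q_3}{4m^2r^2}+\frac{n^3Q_4}{mr^2}\kappa ,
\label{Sres}
\end{equation}
where
\begin{align}
Q_1&=28n^7+52n^6-53n^5-42n^4+59n^3+26n^2-6n-4,\nonumber\\
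Q_2&=5n^3+13n^2-6n-4,\qquad Q_3=12n^4-21n^3-72n^2-77n-22,\label{Q}\\
Q_4&=4n^5+42n^4+69n^3+30n^2+19n+16.\nonumber
\end{align}

\section{Discussion.}

Inserting (\ref{u1}), (\ref{k0}), (\ref{wI}) and (\ref{wII})--(\ref{Sres}) in (\ref{master}) gives our result,
\begin{equation}
\boxed{\ \lambda_2=-\,\frac{\mu(2\mu-3)(\mu-3)}{2(2\mu-1)(\mu-2)}\;\eta_1^2\,\big(Y_{\rm I}+Y_{\rm II}\big),\qquad
\eta_1=\frac{(2\mu-1)(\mu-2)\Gamma(2\mu)}{4\mu\Gamma^3(\mu)\Gamma(2-\mu)}.\ }
\label{main}
\end{equation}
Here $Y_{\rm I}=2u_1-k_0+w_{\rm I}$ and the light-by-light part $Y_{\rm II}=w_{\rm II}$ are
\begin{align}
Y_{\rm I}={}&3m\Big[6+3n-n^2-\frac{4(2n^3+1)}{r\nu(d-1)}\Big]\Theta
+\frac{2nr\nu(d-1)}{\mu}\Big[\Psi-1-\frac1m-\frac1\mu\Big]\nonumber\\
&-\frac{12}{m}+\frac{8m(d-1)}{\mu^2}-\frac{mn\nu(n-8)}{\mu}+\frac{30m^2-4\mu(10n^2+3n+3)}{\mu r(d-1)},
\label{YI}\\
Y_{\rm II}={}&-\frac{2}{n\nu r^3}\Big[\,r\nu^2(7n-4)(\Psi^2+\Phi)-3r\nu Q_2\Theta-\frac{Q_1}{mn}\Psi+\frac{n^2Q_3}{m^2}\nonumber\\
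&\hspace{1.8cm}+4\big(4n^7+10n^6+7n^5+20n^4+17n^3+14n^2-8n-4\big)\kappa\Big],
\label{YII}
\end{align}
with $Q_1,Q_2,Q_3$ given in (\ref{Q}). Near four dimensions,
\begin{align}
Y_{\rm I}+Y_{\rm II}={}&-7+\big(\tfrac{61}{3}-52\zeta_3\big)\epsilon
-\big(\tfrac{3559}{36}-\tfrac{610}{3}\zeta_3+78\zeta_4+240\zeta_5\big)\epsilon^2\nonumber\\
&+\big(\tfrac{22645}{108}-\tfrac{4216}{9}\zeta_3+305\zeta_4+376\zeta_5-600\zeta_6-144\zeta_3^2\big)\epsilon^3\nonumber\\
&-\big(\tfrac{469081}{1296}-\tfrac{4348}{27}\zeta_3+\tfrac{2108}{3}\zeta_4-\tfrac{1820}{3}\zeta_5-1070\zeta_6\nonumber\\
&\qquad-336\zeta_3^2+1760\zeta_7+432\zeta_3\zeta_4\big)\epsilon^4+O(\epsilon^5).
\end{align}

To pass to the $\overline{\rm MS}$ $\beta$-function (see, for example, \cite{ABD}), let $a=\alpha/4\pi$ be the coupling at the scale $\bar\mu$ and put $x=4\Nf a/3$. Write
\begin{equation}
\frac{da}{d\ln\bar\mu^2}=a\Big[-\epsilon+x+\frac{f_1(x)}{\Nf}+\frac{f_2(x)}{\Nf^2}+\dots\Big].
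\end{equation}
The slope at the non-trivial zero is $-\lambda$. Regarding the $\lambda_i$ as functions of $\epsilon$, this gives
\begin{equation}
f_1(x)=-x\int_0^x\frac{d\epsilon}{\epsilon^2}\,\lambda_1,\qquad
f_2(x)=-x\int_0^x\frac{d\epsilon}{\epsilon^2}\Big[\lambda_2+f_1(\epsilon)\frac{d\lambda_1}{d\epsilon}\Big].
\label{f2}
\end{equation}
Thus (\ref{main}) determines the coefficient $\beta^{(L)}$ of $\Nf^{L-2}a^{L+1}$ for all $L$. The first five are
\begin{align}
\beta^{(3)}={}&-2,\qquad \beta^{(4)}=\frac{760}{27}-\frac{832}{9}\zeta_3,\nonumber\\
\beta^{(5)}={}&-\frac{21758}{81}+\frac{16000}{27}\zeta_3-\frac{416}{3}\zeta_4-\frac{1280}{3}\zeta_5,\nonumber\\
\beta^{(6)}={}&\frac{209104}{243}-\frac{2009344}{1215}\zeta_3+\frac{25600}{27}\zeta_4+\frac{249856}{135}\zeta_5-\frac{10240}{9}\zeta_6-\frac{4096}{15}\zeta_3^2,\nonumber\\
\beta^{(7)}={}&-\frac{130171112}{98415}+\frac{6222208}{3645}\zeta_3-\frac{9984512}{3645}\zeta_4+\frac{194560}{729}\zeta_5\nonumber\\
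&+\frac{1315840}{243}\zeta_6+\frac{249856}{243}\zeta_3^2-\frac{901120}{243}\zeta_7-\frac{8192}{9}\zeta_3\zeta_4 .
\end{align}
The terms up to six loops agree with \cite{four,five,six}, and those from $\beta^{(7)}$ onwards are new. Through five loops $Y_{\rm I}$ and $Y_{\rm II}$ also agree separately with the corresponding $C_F^2$ and $d_F^{abcd}d_F^{abcd}$ terms for a general gauge group \cite{HRUVV}.

There is a further test far from four dimensions. Since $\Psi\sim-1/\nu$ as $\nu\to0$, the light-by-light term produces a pole,
\begin{equation}
\lambda_2\sim\frac{256}{3\pi^4(d-3)} .
\label{pole}
\end{equation}
A pole of this kind in the chiral Heisenberg model was traced to mixing with four fermion operators in \cite{MS}, and the same reasoning predicts the residue here. In $d=3$, $F^2$ mixes with a four fermion operator, and the two anomalous dimensions are $32(2\pm\sqrt7)/(3\pi^2\Nf)$ \cite{CP}. The diagonal entry for $F^2$ vanishes, so the off-diagonal entries have product $1024/(3\pi^4\Nf^2)$. Away from $d=3$ the leading dimensions differ by $4-2(d-1)=-2(d-3)$. Second order perturbation theory then gives $\gamma\sim-512/(3\pi^4(d-3)\Nf^2)$, which is exactly (\ref{pole}). In three dimensions itself the mixing problem must be solved first, and (\ref{main}) should not be used there.

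The pole (\ref{pole}) is the only singularity of $\lambda_1$ or $\lambda_2$ with $|\epsilon|<1$. By (\ref{f2}),
\begin{equation}
f_2(x)\sim\frac{256}{3\pi^4}\ln(1-2x)\qquad\mbox{as }x\to\half ,
\end{equation}
so the series for $f_2$ has radius of convergence $\Nf\alpha/\pi=3/2$. The radius is $15/2$ for $f_1$, and the same location was anticipated for the first singularity of $f_2$ in \cite{H}. The nested graphs alone give $3$ \cite{DDRS}. The closer singularity comes entirely from the light-by-light graphs. Since it reflects a level crossing, we draw no conclusion from it about a new fixed point; see also \cite{ABD}. Extending (\ref{main}) to quantum chromodynamics requires the colour factors involving the gluon self coupling, which we have not computed.

\appendix
\section{Reduction of the angular integral.}

We take $0<n<\half$, where the integrals below converge and the boundary terms vanish. The average (\ref{avg}) is symmetric under $1\leftrightarrow2$.

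\medskip\noindent{\bf Identities.}
Let $\partial_i=\partial/\partial s_i$ act on functions with $\Delta$ restored, so that $2c_i=s_j+s_k-s_i$ and $\partial_i\Delta^2=c_i$. From $\partial_3[j]=-x_1x_2[j+1]$ and (\ref{ids}),
\begin{gather}
s\partial_3t=nt-msX,\qquad s\partial_3t_+=msX-t,\qquad s\partial_3t_-=-m\delta X-t_-,\nonumber\\
s\partial_3(\Delta^2X)=\big(m-(m+\half)v\big)X+\tfrac14(st_+-2st-\delta t_-).
\end{gather}
The measure is $\Delta^\nu\prod s_i^{-\omega_i}ds_i$ with $\omega=(m,m,\nu)$. If $\varphi$ is made homogeneous of degree $2n$ in the $s_i$ by powers of $\Delta^2$, then
\begin{equation}
\la\partial_i\varphi+\half\nu c_i\varphi-\omega_i\varphi/s_i\ra=0 .
\label{ibp1}
\end{equation}
We also use $L=\partial_{\theta_1}-\partial_{\theta_2}$ and $K=\partial_{\theta_1}+\partial_{\theta_2}-2\partial_{\theta_3}$, for which
\begin{equation}
\la L\varphi\ra=0,\qquad\la K\varphi+4nc\,\varphi\ra=0 .
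\label{ibp2}
\end{equation}
They act by
\begin{align}
Lt&=-st_-,&Kt&=4mX-2\nu ct-\delta t_-,\nonumber\\
Lt_+&=nst_--\delta\zeta,&Kt_+&=(ns-2c)t_++n\delta t_-+(s+4c)t-4mX,\nonumber\\
Lt_-&=s(mt_+-t)+m\delta t_--4mX,&Kt_-&=(ms+2c)t_-+\delta(mt_+-t),\nonumber\\
LX&=-\delta X-t_-,&KX&=(2c-s)X+2t-t_+ .
\end{align}

\medskip\noindent{\bf Removal of the denominators.}
Expanding (\ref{S}) in partial fractions, with $\varpi=2mn+1$, gives $\cS={\cal P}+\sum[{\cal A}/(1+c^2)+{\cal B}/s]$, where
\begin{align}
{\cal P}={}&X^2\big[2\mu(2m+3)(2m+5)P-8(2m^3+3m^2+3m+3)\textstyle\sum c_i\big]\nonumber\\
&+4X\textstyle\sum t_i\big[\mu(2m+5)v_i-8m^3+6m^2-7m-3\big]\nonumber\\
&+(8m^3+2m+4)\big(\textstyle\sum t_ik_i\big)^2+2\nu^2(2m+1)\sum c_it_i^2,\\
{\cal A}={}&2c\big[t^2+4mn\,tt_+-\nu^2t_+^2+2(\varpi+m\nu^2)t_1t_2-4m^2X^2\big]-8mX(t+2mn\,t_+),\nonumber\\
{\cal B}={}&8m^2(2m^2+m-2)X^2+4m(1+m-4m^2)\delta Xt_--6m\nu t_-^2+10\nu^3t^2 .\nonumber
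\end{align}
Define
\begin{gather}
\alpha_0=\frac{2(1+\varpi)}{r},\quad\alpha_1=\frac{6\varpi+2m\nu^2}{r},\quad\alpha_2=-4\varpi,\quad\alpha_3=-4(\varpi+m\nu^2),\nonumber\\
\alpha_4=2n\alpha_0+\alpha_1,\quad\alpha_5=\alpha_0-\alpha_2,\quad\alpha_6=\half(\alpha_3-\alpha_1),\quad\alpha_7=\alpha_2-2\alpha_0-\alpha_6 .
\end{gather}
The three $\cal A$ terms are removed by subtracting (\ref{ibp1}) for $(i,j,k)=(1,2,3)$, $(1,3,2)$ and $(2,3,1)$, with
\begin{equation}
s_j\varphi=c_k\big[\alpha_0(T^2-4m^2X^2)+TT'+\alpha_3t_it_j\big]-2mX(2\alpha_0T+T'),
\end{equation}
where $T=t_k-t_i-t_j$ and $T'=\alpha_1t_i+\alpha_2t_j$. After using $1\leftrightarrow2$, only simple poles in $s_3$ and $s_2$ remain. They are removed by subtracting (\ref{ibp1}) for $i=3$ with
\begin{align}
\varphi={}&g_1(16m^2X^2-8m\delta Xt_--4t_-^2)+g_2(4mX^2-\delta Xt_-)+g_3t^2+g_4tt_+\nonumber\\
&+(g_5t_++g_6t)(m\delta X+t_-)+g_7tt_- ,
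\end{align}
and for $i=2$ with its cyclic image, in which $t=t_2$, $t_\pm=t_3\pm t_1$ and $\delta=c_3-c_1$. The coefficients are
\begin{align}
i=3:\quad&g_1=\varpi-\tfrac32m\nu+\tfrac14\alpha_4,\quad g_2=4\varpi,\quad g_3=2\mu\alpha_5-10\nu^3-g_4,\nonumber\\
&g_4=2\mu\alpha_6/m,\quad g_5=g_6=g_7=0;\nonumber\\
i=2:\quad&rg_1=3m\nu-2m\varpi-\tfrac18\alpha_4,\quad g_2=8m\varpi,\quad rg_3=20\nu^3+\mu(\alpha_6-\alpha_5),\nonumber\\
&g_4=\mu\alpha_6,\quad g_5=\half\alpha_1,\quad rg_6=g_5+g_7-\alpha_7,\quad g_7=-m\alpha_6 .
\end{align}
We simplify the polynomial remainders by integrating by parts along $\delta K-(s+4c)L$, or its cyclic image, applied to $Xt$ and $Xt_\pm$. This gives $\la\cS\ra=\la{\cal P}-Z_3-Z_2\ra$. Setting $j=2$ for $Z_3$, and $j=1$ with the cyclic image of all variables for $Z_2$,
\begin{align}
Z={}&-2m(2m+3)(jm\alpha_0+4mg_1+g_2)\,cX^2\nonumber\\
&-Xt\big[jm(2\nu\alpha_0+2\alpha_2+\alpha_6)+8m(2m+1)g_1+(4m+1)g_2+m(2g_3-g_4-ng_6)\big]\nonumber\\
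&+mXt_+\big[j(2m\alpha_0+\alpha_6)+16mg_1+3g_2-g_4+ng_5\big]\nonumber\\
&+(m+\half)c\big[(g_3-j\alpha_5)t^2+(g_4-j\alpha_6)tt_+-(j\alpha_0-\half j\alpha_1+4g_1)t_-^2\big]\nonumber\\
&+(2-j)\,t_-\big[\big(m(\alpha_7-ng_5-g_7)-n(8mg_1+g_2)\big)X+(m+\half)(g_6+g_7-\alpha_7)ct\big].
\end{align}

\medskip\noindent{\bf Polynomial terms.}
Let $C_1,\dots,C_4$ be the averages of $c$ times $t^2,tt_+,t_+^2,t_-^2$, and let $B_1,\dots,B_4$ be the same with $s$ in place of $c$. Put
\begin{equation}
D_1=\la\delta tt_-\ra,\quad D_2=\la\delta t_+t_-\ra,\quad \xi=\la Xt\ra,\quad\xi_+=\la Xt_+\ra,\quad X_c=\la cX^2\ra,\quad X_s=\la sX^2\ra .
\end{equation}
Use (\ref{ibp2}) with $L$ on $tt_-,t_+t_-$ and with $K$ on $t^2,tt_+,t_+^2,t_-^2$. This gives
\begin{gather}
4m\xi=2mC_1+D_1=mB_2-B_1-B_4+mD_1,\nonumber\\
4m\xi_+=D_1+\nu D_2+nB_4+mB_3-B_2=nB_3+B_2+2rC_3+4C_2+nD_2,\label{rel}\\
B_1+mB_2+nB_3+r(D_1+D_2+2C_3-2C_1)=0,\qquad m(B_4+2C_4+D_2)=D_1 .\nonumber
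\end{gather}
Next use $L$ on $\delta Xt$, $\delta Xt_+$, $cXt_-$, $sXt_-$, $c\delta X^2$, and $K$ on $sXt$, $sXt_+$, $\delta Xt_-$, $X^2$, $vX^2$. These fix $\la s^2Xt\ra$, $\la s^2Xt_+\ra$ and $\la s\delta Xt_-\ra$, and give
\begin{align}
X_s&=2mX_c+2\xi-\xi_+,\nonumber\\
4\la vXt\ra&=4\xi-4mX_s-2B_1+B_2-D_1,\nonumber\\
4\la vXt_+\ra&=4mX_s-4\xi-4r\xi_+-2B_2+B_3-D_2,\\
\la c\delta Xt_-\ra&=3\xi+r\xi_+-(m+2)X_s-C_4-\tfrac14(B_4+2D_1-D_2),\nonumber\\
(2m+5)\la PX^2\ra&=4X_c+2(m+2)X_s+\la X(vt_+-2vt-c\delta t_-)\ra .\nonumber
\end{align}
Hence
\begin{align}
\la{\cal P}\ra={}&-8m^3(2m+3)X_c-4(12m^3-4m^2-m+1)\xi-4m(6m^2-11m+3)\xi_+\nonumber\\
&+2\nu(2m+1)\big\la m\big(\textstyle\sum t_ik_i\big)^2+\nu\sum c_it_i^2\big\ra ,
\end{align}
and subtracting $Z_3$ and $Z_2$,
\begin{align}
r^2\la\cS\ra={}&2m(2m+3)Q_3X_c+p_1\xi+p_2\xi_++(m+\half)\Big[p_3C_1+\frac{2p_4}{m}(C_1-C_2)+p_5C_4\nonumber\\
&+\big\la c_2\big(p_6(t_3-t_1)^2+p_7t_2^2-2mp_4t_1t_2+p_8t_2(t_1-t_3)\big)\big\ra\Big].
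\label{red}
\end{align}
The last average is a combination of the $B_i$ and $D_i$ by the symmetry $1\leftrightarrow2$, and
\begin{align}
p_1&=-104m^6+704m^5-1712m^4+1495m^3-669m^2+122m+12,\nonumber\\
p_2&=-8m^7+16m^6+32m^5-27m^4+26m^3+37m^2-22m-4,\nonumber\\
p_3&=48m^5-288m^4+588m^3-496m^2+190m-28,\nonumber\\
p_4&=-8m^5+32m^4-40m^3+15m^2+3m-2,\nonumber\\
p_5&=12m^4-46m^3+68m^2-56m+16,\qquad p_6=-4m^4+2m^3-m^2+4m-1,\nonumber\\
p_7&=8m^5-120m^4+344m^3-275m^2+76m-5,\nonumber\\
p_8&=16m^4-36m^3+38m^2-16m+2 .
\end{align}

\medskip\noindent{\bf Basic integrals.}
In $M_3$ the weight cancels, leaving
\begin{equation}
M_3=\frac{3}{2h(\pi)}\int_0^\pi\theta^2\sin^{2n}\theta\,d\theta-\frac{\pi^2}{2}=\frac34\Theta .
\end{equation}
By (\ref{avg}), $\la(s_2/s_1)^yb_1H\ra$ is a two loop self energy graph with a triangle of unit exponents and two further lines of exponents $1+y$ and $m-y$. The triangle rule gives
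\begin{equation}
4n\Big\la\Big(\frac{s_2}{s_1}\Big)^{y}b_1H\Big\ra=\frac{1}{n-y}
-\frac{\Gamma(1-n)\Gamma(m)\Gamma(n-y)\Gamma(m+y)}{\Gamma(\nu)\Gamma(1+y)\Gamma(1-y)}
+\frac1y\Big[1-\frac{\Gamma(\nu-y)\Gamma(1-n)}{\Gamma(\nu)\Gamma(1-n+y)}\Big].
\end{equation}
At $y=0$ this is $4nM_2$. Since $L\ln(s_1/s_2)=2s$ and $LH=b_1-b_2$, we have $M_1=2\la\ln(s_2/s_1)\,b_1H\ra$, which follows from the term linear in $y$. This establishes (\ref{masters}). We need four more results,
\begin{equation}
\la cH^2\ra=\frac{M_3-M_2}{n},\quad\la b_3t_i\ra=-\frac{rM_3}{3\nu},\quad
\la b_1t_2\ra=\frac{M_2-\nu\kappa}{2\nu},\quad\la b_3sX\ra=\frac{M_3}{3}+\frac{n}{2m}.
\label{inputs}
\end{equation}
The first is (\ref{ibp2}) for $\varphi=H^2$. The second follows from permutation symmetry and $\nu\sum t_i=-rH$.

For the third, (\ref{stokes}) gives $2\nu t_2=(1-\nu c_1c_3)H+c_3(b_1-b_2)-c_1(b_2-b_3)$. Integration by parts at fixed $\theta_3$, and at fixed $\theta_1$, gives
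\begin{equation}
-2n\la c_1c_3b_1H\ra=\la c_3b_1(b_1-b_2)\ra=\la c_1b_1(b_2-b_3)\ra=-2n\kappa .
\end{equation}
In the last step $\la c_1b_1b_3\ra=1/(2n)$ is elementary, while $2\la c_1b_1b_2\ra=\la sb_1b_2\ra=(1-4n^2\kappa)/n$ is the one loop bubble in $d-2$ dimensions.

For the fourth we use the Mellin--Barnes form of the scalar triangle \cite{D2}. Its integrand is $\prod\Gamma(y_i)\Gamma(y_i+n)s_i^{-y_i}/\Gamma(\nu)$, with $\sum y_i=1-n$. The $k_1$ integration then yields
\begin{equation}
M_3=\frac{\Gamma(m)}{4G\Gamma(\nu)}\int\!\frac{dy_1dy_2}{(2\pi i)^2}\prod_i\frac{\Gamma(y_i)\Gamma(1-y_i)}{\hat y_i},\qquad\hat y_i=y_i+n,\quad\sum\hat y_i=\nu .
\end{equation}
Replacing $H$ by $m\nu sX$ inserts $y_3\hat y_3=m\hat y_3-\hat y_3(\hat y_1+\hat y_2)$. An insertion of $\hat y_3$ gives $\nu M_3/3$ by symmetry. An insertion of $\hat y_i\hat y_j$ with $i\ne j$ gives $-n\nu/4$, by two applications of Barnes' first lemma. This proves the last entry of (\ref{inputs}).

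\medskip\noindent{\bf Assembly.}
Express $H$ and the $b_i$ through $X$ and the $t_i$, using (\ref{ids}), $LH=b_1-b_2$ and $KH=b_1+b_2-2b_3$. Measure $B_i,C_i,D_i,\xi,\xi_+$ and $X_c$ in units of $r^2/\nu^2$. The definition of $M_1$ and the first three results in (\ref{inputs}) become
\begin{gather}
B_1+2B_2+B_3=M_1,\qquad C_1+2C_2+C_3=(M_3-M_2)/n,\nonumber\\
mB_2+2nB_1-2nrC_1=-\tfrac23nM_3,\nonumber\\
(n^2+1)B_3+(3n-1)B_2+r^2(2C_3+D_2)-2r(2n-1)C_2=-\tfrac43nM_3,\label{sys}\\
rB_4-B_2-nB_3+2(2n-1)C_2+2C_3+D_1+D_2=2(M_2-\nu\kappa)/r+\tfrac43M_3 .\nonumber
\end{gather}
The fourth becomes
\begin{align}
2m(2m+3)X_c={}&\frac{n\nu}{2mr^2}\Big(\frac{M_3}{3}+\frac{n}{2m}\Big)-4\mu\xi+3(m+\half)\xi_+
-\frac{(2n-3)(B_3+D_1)-(2n-1)D_2}{8r}\nonumber\\
&-\frac{2(2n^2+3n-3)B_1-(6n^2+n-9)B_2+2rB_4}{8mr}.
\label{Xc}
\end{align}
Once $\xi$ and $\xi_+$ are eliminated, (\ref{rel}) and (\ref{sys}) are nine equations for the ten moments $B_i,C_i,D_i$. With $w=2n-1$, their homogeneous solution is
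\begin{gather}
C_i=(2mw,\,-mw-2,\,4,\,2\nu),\qquad D_i=\big(2mw,\,w(2n^2+3n-1)-8\big),\nonumber\\
B_i=w\big(m(2n-3),\,2n,\,3-3n-2n^2,\,-m\nu\big).
\end{gather}
Its contribution to (\ref{red}), through (\ref{rel}) and (\ref{Xc}), is $m+\half$ times
\begin{equation}
w\big[p_1+2mp_3+(6-m)p_4-n(2p_6+p_8)\big]+\frac{4p_4-2p_2}{m}-2\nu^2Q_3+2(\nu p_5+p_6-p_7),
\end{equation}
which vanishes identically in $m$. The undetermined moment therefore drops out of $\la\cS\ra$, and we may set $B_2=0$. Solving (\ref{rel}) and (\ref{sys}) and substituting in (\ref{Xc}) and (\ref{red}) gives (\ref{Sres}).

\end{document}
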